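\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title[Uncolored Triangle-Free Triangulations]
{Uncolored Triangle-Free Triangulations and Linear Dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diameter and the radius of the flip graph on uncolored triangle-free
triangulations of a convex polygon are determined exactly. This solves a
problem left open by Adin, Firer and Roichman. For an $(n+4)$-gon the diameter
is $(1-1/\sqrt2)\,n^2+O(n)$. Their formula $(n+1)(n+4)/2$ for the diameter of
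the colored flip graph is then shown to hold, for every $k$, for dissections
into $n+2$ cells with $k+2$ sides whose dual tree is a path.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The flip graph on all triangulations of a convex $N$-gon has diameter $2N-10$.
This was proved by Sleator, Tarjan and Thurston~\cite{STT} for large $N$, and
by Pournin~\cite{Pournin} for all $N>12$. The answer may be very different when
the flips have to stay inside a smaller class. Adin, Firer and
Roichman~\cite{AFR} considered the triangulations of an $(n+4)$-gon in which no
triangle is bounded by three chords. The chords of such a triangulation are
arranged along a path, and a coloring is a choice of direction for this path.
The main theorem of~\cite{AFR} states that the colored flip graph has diameter
$(n+1)(n+4)/2$.

Adin and Roichman~\cite{AR} later described geodesics in this graph by means of
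a hyperplane arrangement, and Elizalde and Roichman~\cite{ER} studied the
analogous graph on arc permutations. Jennings~\cite{J1,J2} placed both in the
family of Yoke graphs, and found the diameter of every member of the family.
These results concern the colored graph. The diameter of the uncolored graph,
which is the subgraph of the associahedron induced by the triangle-free
triangulations, is described in~\cite[\S6]{AFR} as a subtle optimization
problem and is postponed. We know of no published
solution.\footnote{The question is also raised in the earlier
lecture~\cite{Talk}. That lecture announces a diameter theorem, whose statement
we have not been able to check.}

This paper solves the uncolored problem, and extends the colored theorem from
triangles to cells of any size. Let $H=\lfloor (n+1)(n+4)/4\rfloor$, and let
$q$ be the largest integer with $\binom{q+1}{2}\le H$. It is shown that the
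uncolored flip graph has radius $H$ and diameter
$$
D_n=\max\left\{\binom{q+1}{2}+\binom{n-q+1}{2},\ H+\binom{n-q}{2}\right\}
$$
(Theorems~\ref{t.main} and~\ref{t.radius}). Next, triangles are replaced by
$(k+2)$-gons, the dual tree still being a path with $n+2$ nodes. The diameter
of the colored flip graph turns out to be $(n+1)(n+4)/2$ for every $k$
(Theorem~\ref{t.colored}); the theorem of~\cite{AFR} is the case $k=1$. The
diameter of the uncolored graph lies between $D_n$ and $D_n+n+1$ for every $k$
(Theorem~\ref{t.uncolored-k}).

The proofs use a lattice of height functions, a standard tool (see,
e.g.,~\cite{Propp}). For triangulations these heights are essentially the
partial sums of~\cite[\S3.3]{AFR}, and the use of a modular lattice to compute
flip distances comes from~\cite[\S5]{AFR}. The idea of passing to the
difference of two vertices, and bounding it by two triangular numbers on the
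two sides of a zero, appears in~\cite{J1}. Two ingredients are added here. The
first is a comparison lemma for the reversal of colors (Lemma~\ref{t.compare}).
The second is a rounding and averaging argument
(Lemmas~\ref{t.rounding} and~\ref{t.average}), needed because for $k\ge2$ the
distance is no longer a difference of ranks. No result of the papers above is
used in the proofs.

\section{Basic Concepts}

Fix integers $n,k\ge1$ and put
$$
N:=k(n+2)+2 .
$$
Let $P_N$ be a convex polygon whose vertices, in cyclic order, are the elements
of $\bbz_N$. A {\em $(k+2)$-angulation} of $P_N$ is a set of noncrossing
diagonals, called {\em chords}, which cut $P_N$ into $(k+2)$-gons, called
{\em cells}. It has $n+1$ chords and $n+2$ cells. These are, respectively, the
edges and the nodes of its dual tree.

\begin{defn}
A $(k+2)$-angulation is a {\em linear dissection} if no cell has more than two
chords among its sides; equivalently, if its dual tree is a path. A
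{\em coloring} of a linear dissection numbers its chords $0,\ldots,n$ in their
order along this path.
\end{defn}

Every linear dissection has two colorings. If $T$ is one of them, the other is
denoted $T^R$. For $k=1$ we have $N=n+4$, and the linear dissections are the
{\em triangle-free triangulations} of~\cite{AFR}.

\begin{defn}
Erasing a chord merges two cells into a $(2k+2)$-gon. A {\em flip} replaces the
chord by any one of the $k$ other diagonals which cut this polygon into two
$(k+2)$-gons.

The {\em uncolored flip graph} $G_{n,k}$ has the linear dissections as vertices
and the flips between them as edges. The {\em colored flip graph}
$\Gamma_{n,k}$ is defined in the same way on colored linear dissections; here
the new chord receives the color of the erased one, and the other chords keep
their colors. We write $G_n:=G_{n,1}$.
\end{defn}

\begin{observation}\label{t.inherit}
If a flip in a colored linear dissection produces a linear dissection, then the
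inherited labels form a coloring.
\end{observation}

\begin{proof}
Suppose that chord $i$ is flipped. The only chords among the sides of the
$(2k+2)$-gon are $i-1$ and $i+1$, whichever of them exist. If both exist then
the new chord separates them, since otherwise a cell would have three chords.
In all cases the new chord takes the place of the old one along the dual path.
\end{proof}

The {\em eccentricity} of a vertex in a graph is its largest distance from
another vertex. The diameter is the largest eccentricity, and the {\em radius}
is the smallest. Throughout the paper
$$
t(r):=\frac{r(r+1)}{2},\qquad M:=\frac{(n+1)(n+4)}{2},\qquad
H:=\left\lfloor \frac M2\right\rfloor .
$$
Note that $M$ is an integer, and that $t(-1)=t(0)=0$.

For $x=(x_0,\ldots,x_n)\in\bbz^{n+1}$ let $\rho(x):=\sum_i x_i$ and
$\|x\|:=\sum_i|x_i|$. Inequalities between vectors, maxima ($\vee$), minima
($\wedge$), rounding, and addition of a constant are all taken coordinatewise.
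For a number $a$ let $a^+:=\max\{a,0\}$.

\section{The Flip Graph: Lattice Description}

\subsection{Height Functions}

\begin{defn}
Let $L_k$ be the graph on the set
$$
\{x\in\bbz^{n+1}:\ 0\le x_i-x_{i-1}\le k\quad(1\le i\le n)\}
$$
in which two vectors are adjacent if they differ in exactly one coordinate.
Denote the distance in $L_k$ by $\delta_k$.
\end{defn}

The set $L_k$ is closed under $\vee$ and $\wedge$, and adding an integer
constant is an automorphism of the graph. Since $n\ge1$, a coordinate which
changes along an edge has a neighboring coordinate which does not. It therefore
changes by at most $k$.

Put $\lambda_i:=k(i+1)+1$, so that $\lambda_i+\lambda_{n-i}=N$. For $x\in L_k$
let $T(x)$ be the set of labeled chords in which chord $i$ joins the vertices
$x_i-\lambda_i$ and $x_i$ (modulo $N$). Let $[x]$ be the same set without
labels. Define $R=R_k$ by
$$
(Rx)_i:=x_{n-i}+\lambda_i\qquad(0\le i\le n).
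$$
The consecutive differences of $Rx$ are $k-(x_{n-i+1}-x_{n-i})$, so that
$Rx\in L_k$. The following is immediate.

\begin{observation}\label{t.R}
The map $R$ is an order preserving automorphism of $L_k$, and
$$
R^2x=x+N,\qquad \rho(Rx)=\rho(x)+\frac{(n+1)N}{2}.
$$
In particular, $\rho(Rx)=\rho(x)+M$ when $k=1$.
\end{observation}

\begin{proposition}\label{t.cover}
The colored linear dissections are exactly the $T(x)$ with $x\in L_k$.
Moreover, $T(Rx)=T(x)^R$, and for all $x,y\in L_k$
\begin{align*}
\dist_{\Gamma_{n,k}}(T(x),T(y))&=\min_{j\in\bbz}\delta_k(x,\,y+jN),\\
\dist_{G_{n,k}}([x],[y])&=\min_{j\in\bbz}\delta_k(x,\,R^jy).
\end{align*}
\end{proposition}

\begin{proof}
In a colored linear dissection, chord $i$ cuts off the first $i+1$ cells of the
dual path. Their union is a polygon with $k(i+1)+2$ sides. The sides other than
chord $i$ form an arc $A_i$ of $\lambda_i$ edges of $P_N$, and
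$A_0\subset\cdots\subset A_n$. Conversely, the chords spanning nested arcs of
these lengths form a colored linear dissection. Indeed, the region between two
consecutive chords is bounded by these chords and $k$ edges of $P_N$, and each
of the two extreme regions by one chord and $k+1$ edges.

Lift $A_n$ to an interval $[x_n-\lambda_n,x_n]$ with integer endpoints. This
lift is unique up to a translation by a multiple of $N$. Each $A_i$ then lifts
to a unique subinterval $[x_i-\lambda_i,x_i]$, and these intervals are nested
if and only if $x\in L_k$. This proves the first assertion, and shows that
$T(x)=T(y)$ if and only if $y=x+jN$ for some $j$.

Reversing the colors replaces $A_i$ by the complement of $A_{n-i}$, which lifts
to $[x_{n-i},x_{n-i}+\lambda_i]$. Thus $T(Rx)=T(x)^R$. Consequently, $[x]=[y]$
if and only if $y=R^jx$ for some $j$.

If $x$ and $x'$ are adjacent, then one chord of $T(x)$ is rotated by a nonzero
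amount of at most $k<N/2$, and the others are fixed. Hence $T(x)$ and $T(x')$
differ by a flip. Conversely, consider a flip of chord $i$ in $T(x)$ which
produces a linear dissection. By Observation~\ref{t.inherit} the result is
colored. Its arcs $A_j$ $(j\ne i)$ are unchanged, and the new arc $A_i$ is
nested with them. The result is therefore $T(x')$ for a neighbor $x'$ of $x$.
So paths in $L_k$ project to paths in both flip graphs, and every path in either
flip graph lifts to $L_k$ from any given lift of its first vertex. The two
formulas follow.
\end{proof}

\begin{lemma}\label{t.l1}
If $x\le y$ in $L_1$, then there is a path from $x$ to $y$ in which each step
increases one coordinate by $1$. Consequently,
$\delta_1(x,y)=\|x-y\|$ for all $x,y\in L_1$.
\end{lemma}

\begin{proof}
Let $x\le y$ and $x\ne y$. Among the indices $i$ with $x_i<y_i$, choose one for
which $2x_i-i$ is minimal. If $i<n$ and $x_{i+1}=x_i$, then
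$y_{i+1}\ge y_i>x_{i+1}$. If $i>0$ and $x_{i-1}=x_i-1$, then
$y_{i-1}\ge y_i-1>x_{i-1}$. Either case contradicts the choice of $i$. Hence
increasing $x_i$ by $1$ gives an element of $L_1$ which is still at most $y$,
and the first assertion follows by induction.

For arbitrary $x$ and $y$, this gives a path of length $\|x-y\|$ through
$x\vee y$. No path is shorter, since an edge changes one coordinate by $1$.
\end{proof}

\subsection{Aligned Pairs}

An uncolored dissection has infinitely many lifts $R^jy$. The next lemma
implies that a given $x$ can cross at most one of them.

\begin{lemma}\label{t.compare}
Let $x,y\in L_k$. If $x_i\ge y_i$ for some $i$, then $y\le Rx$.
\end{lemma}

\begin{proof}
For every $0\le j\le n$,
$$
x_{n-j}\ge x_i-k(i+j-n)^+\qquad\text{and}\qquad y_j\le y_i+k(j-i)^+ .
$$
The sum $(i+j-n)^++(j-i)^+$ is one of the numbers $0$, $i+j-n$, $j-i$ and
$2j-n$, each of which is at most $j$. Hence
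$$
(Rx)_j-y_j\ge x_i-y_i+\lambda_j-kj>0. \qedhere
$$
\end{proof}

\begin{defn}
A pair $x,y\in L_k$ is {\em aligned} if $x\le Ry$ and $y\le Rx$.
\end{defn}

\begin{corollary}\label{t.aligned}
Let $x,y\in L_k$.
\begin{itemize}
\item[(i)] If $x_i=y_i$ for some $i$, then $x,y$ is aligned. In particular,
$x\le Rx$.
\item[(ii)] The pair $x,R^jy$ is aligned for some $j\in\bbz$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Lemma~\ref{t.compare} twice. For (ii), note that since $R^2$ is
the translation by $N$, there is a least $j$ with $x\le R^{j+1}y$. Then
$x_i>(R^jy)_i$ for some $i$, and Lemma~\ref{t.compare} gives $R^jy\le Rx$.
\end{proof}

\section{Uncolored Triangulations: Diameter}

In this section $k=1$. Let $q$ be the largest integer with $t(q)\le H$, and let
$$
D_n:=\max\{\,t(q)+t(n-q),\ H+t(n-q-1)\,\}.
$$
A {\em star} is a triangulation whose chords all share one vertex. The stars
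are the rotations of $[0]$, where $0$ is the zero vector.

\begin{theorem}\label{t.main}
For every $n\ge1$,
$$
\diam(G_n)=D_n .
$$
Moreover, every star has eccentricity $D_n$.
\end{theorem}

\begin{corollary}\label{t.asymptotics}
$\diam(G_n)=\left(1-\frac1{\sqrt2}\right)n^2+O(n)$.
\end{corollary}

\begin{proof}
We have $H=n^2/4+O(n)$ and $q=n/\sqrt2+O(1)$. Both terms in the definition of
$D_n$ are therefore equal to
$\frac14n^2+\frac12\left(1-\frac1{\sqrt2}\right)^2n^2+O(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

The distance is first expressed in terms of two areas enclosed between a pair
of height functions. The upper bound (Lemma~\ref{t.upper}) comes from a
constraint on these areas, and the lower bound (Lemma~\ref{t.lower}) from a
construction which realizes the extreme cases.

\begin{claim}\label{t.q}
$n/2\le q\le n$.
\end{claim}

\begin{proof}
We have $t(n+1)=(n+1)(2n+4)/4>H$. On the other hand, the integer
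$t(\lceil n/2\rceil)$ is at most $(n+1)(n+3)/8\le M/2$, and thus at most $H$.
\end{proof}

\subsubsection{Distance}

For $x,y\in L_1$ put
$$
P:=\sum_{i=0}^n(x_i-y_i)^+,\qquad Q:=\sum_{i=0}^n(y_i-x_i)^+ .
$$

\begin{lemma}\label{t.distance}
If $x,y\in L_1$ is aligned, then
\begin{align*}
\dist_{G_n}([x],[y])&=\min\{\|x-y\|,\ \|Ry-x\|,\ \|Rx-y\|\}\\
&=\min\{P+Q,\ M-|P-Q|\}.
\end{align*}
In particular,
\begin{equation}\label{e.minH}
\dist_{G_n}([x],[y])\le \min\{P,Q\}+H .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{t.l1}, $\delta_1(x,y)=\|x-y\|=P+Q$. For $j\ge1$ we have
$x\le Ry\le R^jy$, so that by Observation~\ref{t.R}
$$
\delta_1(x,R^jy)=\|R^jy-x\|=\rho(R^jy)-\rho(x)=jM-(P-Q).
$$
Symmetrically, $\delta_1(x,R^{-j}y)=\delta_1(R^jx,y)=jM+(P-Q)$. Both
expressions are smallest at $j=1$, and Proposition~\ref{t.cover} gives the
formula. If $a:=\min\{P,Q\}$ and $b:=\max\{P,Q\}$, then the distance is
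$a+\min\{b,M-b\}\le a+H$.
\end{proof}

\subsubsection{Diameter: Upper Bound}

\begin{lemma}\label{t.upper}
$\diam(G_n)\le D_n$.
\end{lemma}

\begin{proof}
By Corollary~\ref{t.aligned}(ii), any two vertices have the form $[x]$ and
$[y]$ for an aligned pair $x,y$. Let $d$ be their distance. If $P=0$ or $Q=0$,
then $d\le H\le D_n$ by~\eqref{e.minH}.

Assume now that $P,Q>0$. The vector $u:=x-y$ has entries of both signs, and its
consecutive entries differ by at most $1$. It thus takes every integer value
between its minimum and its maximum, including $0$. Let $r$ be the number of
its positive entries. The $j$-th smallest of them is at most $j$, so that
$P\le t(r)$. There are at most $n-r$ negative entries, and the same reasoning
gives $Q\le t(n-r)$.

If $r\ge q+1$ or $n-r\ge q+1$, then $\min\{P,Q\}\le t(n-q-1)$, and
\eqref{e.minH} gives
$$
d\le H+t(n-q-1).
$$
Otherwise $n-q\le r\le q$. The function $r\mapsto t(r)+t(n-r)$ is convex, and
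has equal values at $n-q$ and at $q$. Hence
$$
d\le P+Q\le t(r)+t(n-r)\le t(q)+t(n-q). \qedhere
$$
\end{proof}

\subsubsection{Diameter: Lower Bound}

\begin{lemma}\label{t.ecc}
Every vertex of $G_n$ has eccentricity at least $H$.
\end{lemma}

\begin{proof}
Let $x\in L_1$. By Lemma~\ref{t.l1} there is an increasing path of length $M$
from $x$ to $Rx$. Let $y$ be the vector reached after $H$ steps. Then
$x\le y\le Ry$ and $y\le Rx$, so the pair is aligned. Here $P=0$ and $Q=H$, and
by Lemma~\ref{t.distance} the distance is $\min\{H,M-H\}=H$.
\end{proof}

\begin{lemma}\label{t.lower}
The star $[0]$ has eccentricity at least $D_n$.
\end{lemma}

\begin{proof}
If $q=n$ then $D_n=H$, and Lemma~\ref{t.ecc} applies. By Claim~\ref{t.q} we may
therefore assume that $q<n$. Let $r\in\{q,q+1\}$, and put
$p:=\min\{t(r),H\}$. Thus $p=t(q)$ for $r=q$, and $p=H$ for $r=q+1$.

By induction on $r$, every integer between $0$ and $t(r)$ is the sum of a
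subset of $\{1,\ldots,r\}$. Choose such a subset $S$ with sum $p$. Define
$x\in L_1$ by $x_{n-r}:=0$ and, for $1\le i\le n$,
$$
x_i-x_{i-1}:=\begin{cases}
1,&\text{if } i\le n-r \text{ or } n+1-i\in S;\\
0,&\text{otherwise.}
\end{cases}
$$
By Corollary~\ref{t.aligned}(i), the pair $x,0$ is aligned. An increment at a
position $i>n-r$ contributes $1$ to each of the last $n+1-i$ coordinates, so
$P=p$. The negative entries of $x$ are $-(n-r),\ldots,-1$, so $Q=t(n-r)$.

By Claim~\ref{t.q} we have $n-r\le q$, whence $Q\le t(q)\le P\le M/2$. It
follows that $M-|P-Q|=(M-P)+Q\ge P+Q$, and Lemma~\ref{t.distance} gives
$$
\dist_{G_n}([x],[0])=p+t(n-r).
$$
The two choices of $r$ yield the two terms in the definition of $D_n$.
\end{proof}

Rotations of the polygon are automorphisms of $G_n$, so
Lemmas~\ref{t.upper} and~\ref{t.lower} prove Theorem~\ref{t.main}. \qed

\subsection{Radius}

A {\em zigzag} is a triangulation $[y]$ for which the differences
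$y_i-y_{i-1}$ are alternately $0$ and $1$.

\begin{theorem}\label{t.radius}
For every $n\ge1$ the radius of $G_n$ is $H=\lfloor(n+1)(n+4)/4\rfloor$, and
every zigzag has eccentricity $H$.
\end{theorem}

\begin{proof}
By Lemma~\ref{t.ecc}, it is enough to show that every vertex is within distance
$H$ of a zigzag $[y]$. Write the vertex as $[x]$, with $x,y$ aligned. If $P=0$
or $Q=0$, use~\eqref{e.minH}. Otherwise $x_j=y_j$ for some $j$, as in the proof
of Lemma~\ref{t.upper}. Over $m$ consecutive steps, $y$ increases by
$\lfloor m/2\rfloor$ or $\lceil m/2\rceil$, while $x$ increases by a number
between $0$ and $m$. Hence $|x_i-y_i|\le\lceil|i-j|/2\rceil$ for all $i$, and
$$
\|x-y\|\le\sum_{m=1}^{j}\left\lceil\frac m2\right\rceil
+\sum_{m=1}^{n-j}\left\lceil\frac m2\right\rceil
\le\sum_{m=1}^{n}\left\lceil\frac m2\right\rceil
=\left\lfloor\frac{(n+1)^2}{4}\right\rfloor\le H. \qedhere
$$
\end{proof}

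\section{Linear Dissections: Diameter}

In this section $k$ is arbitrary.

\begin{theorem}\label{t.colored}
For all $n,k\ge1$,
$$
\diam(\Gamma_{n,k})=\frac{(n+1)(n+4)}{2}.
$$
\end{theorem}

\begin{theorem}\label{t.uncolored-k}
For all $n,k\ge1$,
$$
D_n\le\diam(G_{n,k})\le D_n+n+1 .
$$
In particular, $\diam(G_{n,k})=\left(1-\frac1{\sqrt2}\right)n^2+O(n)$ uniformly
in $k$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t.colored}}

A flip may move a chord by any amount from $1$ to $k$. Short paths in $L_k$
will be obtained by rounding to multiples of $k$ and following a path in $L_1$.
Averaging over the $k$ possible offsets of the rounding then gives a sharp
bound on the diameter.

\subsubsection{Distance}

\begin{lemma}\label{t.rounding}
For all $x,y\in L_k$,
$$
\sum_{i=0}^n\left\lceil\frac{|x_i-y_i|}{k}\right\rceil
\le\delta_k(x,y)\le
\sum_{i=0}^n\left(\left\lceil\frac{\max\{x_i,y_i\}}{k}\right\rceil
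-\left\lfloor\frac{\min\{x_i,y_i\}}{k}\right\rfloor\right).
$$
\end{lemma}

\begin{proof}
The lower bound holds because an edge changes one coordinate by at most $k$.

For the upper bound, suppose first that $x\le y$. The vectors
$\lfloor x/k\rfloor\le\lceil y/k\rceil$ belong to $L_1$. By Lemma~\ref{t.l1}
they are joined by an increasing path $z^0,\ldots,z^m$ in $L_1$. Put
$$
w^s:=(kz^s\vee x)\wedge y\qquad(0\le s\le m).
$$
Since $kz^s\in L_k$, also $w^s\in L_k$. Furthermore, $w^0=x$ and $w^m=y$, and
$w^s$ can differ from $w^{s-1}$ only in the coordinate in which $z^s$ differs
from $z^{s-1}$. Deleting repetitions, we get a path from $x$ to $y$ in $L_k$.
Along this path coordinate $i$ changes at most
$\lceil y_i/k\rceil-\lfloor x_i/k\rfloor$ times, and it does not change at all
if $x_i=y_i$.

In general, use such paths to join both $x$ and $y$ to $x\vee y$. Each
coordinate changes along at most one of the two paths, and the bound follows.
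\end{proof}

\begin{lemma}\label{t.average}
For all $x,y\in L_k$,
$$
k\,\delta_k(x,y)\le\|x-y\|+(n+1)(k-1).
$$
\end{lemma}

\begin{proof}
For every integer $c$ we have $\delta_k(x,y)=\delta_k(x+c,y+c)$. Add the upper
bounds of Lemma~\ref{t.rounding} for $c=0,\ldots,k-1$, and use Hermite's
identities
$$
\sum_{c=0}^{k-1}\left\lfloor\frac{a+c}{k}\right\rfloor=a,\qquad
\sum_{c=0}^{k-1}\left\lceil\frac{a+c}{k}\right\rceil=a+k-1
\qquad(a\in\bbz). \qedhere
$$
\end{proof}

\subsubsection{Diameter: Upper Bound}

\begin{lemma}\label{t.upper-k}
$\diam(\Gamma_{n,k})\le M$.
\end{lemma}

\begin{proof}
Let $x,y\in L_k$ and $u:=y-x$. We first show that
\begin{equation}\label{e.half}
\|u+jN\|\le\frac{(n+1)N}{2}\qquad\text{for some } j\in\bbz .
\end{equation}
After a translation by a multiple of $N$ we may assume that
$0\le\min_iu_i<N$. If $\max_iu_i\le N$, then $\|u\|+\|u-N\|=(n+1)N$, and
\eqref{e.half} follows. Otherwise $v:=u-N$ has entries of both signs. Its
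consecutive entries differ by at most $k$, so $|v_l|\le k$ for some $l$, and
then $|v_i|\le k(1+|i-l|)$ for all $i$. Thus
$$
\|v\|\le k\bigl(n+1+t(l)+t(n-l)\bigr)\le k\,t(n+1)<\frac{(n+1)N}{2},
$$
which proves~\eqref{e.half}. For such a $j$, Lemma~\ref{t.average} gives
$$
k\,\delta_k(x,y+jN)\le(n+1)\left(\frac N2+k-1\right)
=(n+1)\,\frac{k(n+4)}{2}=kM .
$$
Now apply Proposition~\ref{t.cover}.
\end{proof}

\subsubsection{Diameter: Lower Bound}

\begin{lemma}\label{t.lower-k}
The distance between $T(0)$ and $T(0)^R$ in $\Gamma_{n,k}$ is at least $M$.
\end{lemma}

\begin{proof}
The lifts of $T(0)^R$ have coordinates $\lambda_i+jN$, for $j\in\bbz$. If
$j\ge0$ then $|\lambda_i+jN|\ge\lambda_i$ for all $i$, and if $j<0$ then
$|\lambda_i+jN|\ge N-\lambda_i=\lambda_{n-i}$ for all $i$. By
Lemma~\ref{t.rounding}, the distance of each lift from $0$ is at least
$$
\sum_{i=0}^n\left\lceil\frac{\lambda_i}{k}\right\rceil=\sum_{i=0}^n(i+2)=M.
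\qedhere
$$
\end{proof}

Lemmas~\ref{t.upper-k} and~\ref{t.lower-k} prove Theorem~\ref{t.colored}. \qed

\subsection{Proof of Theorem~\ref{t.uncolored-k}}

Both bounds are obtained by comparison with $G_n$. We now distinguish between
the maps $R_k$ on $L_k$ and $R_1$ on $L_1$.

\subsubsection{Diameter: Upper Bound}

Let $x,y\in L_k$ be aligned, and put $\bar x:=\lfloor x/k\rfloor$ and
$\bar y:=\lfloor y/k\rfloor$. These vectors lie in $L_1$. Since
$\lceil(a+1)/k\rceil=\lfloor a/k\rfloor+1$ for every integer $a$,
$$
\lceil R_kx/k\rceil=R_1\bar x,\qquad \lceil R_ky/k\rceil=R_1\bar y .
$$
The inequalities $x\le R_ky$ and $y\le R_kx$ therefore imply that
$\bar x,\bar y$ is aligned. They also imply, by Lemma~\ref{t.rounding}, that
$$
\delta_k(x,R_ky)\le\|R_1\bar y-\bar x\|,\qquad
\delta_k(x,R_k^{-1}y)=\delta_k(R_kx,y)\le\|R_1\bar x-\bar y\| .
$$
The same lemma gives $\delta_k(x,y)\le\|\bar x-\bar y\|+n+1$. By
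Proposition~\ref{t.cover}, Lemma~\ref{t.distance} and Theorem~\ref{t.main},
$$
\dist_{G_{n,k}}([x],[y])\le\dist_{G_n}([\bar x],[\bar y])+n+1\le D_n+n+1 .
$$
By Corollary~\ref{t.aligned}(ii), this covers all pairs of vertices.

\subsubsection{Diameter: Lower Bound}

Choose an aligned pair $x,y\in L_1$ with $\dist_{G_n}([x],[y])=D_n$. By
Lemma~\ref{t.distance}, each of $\|x-y\|$, $\|R_1y-x\|$ and $\|R_1x-y\|$ is at
least $D_n$. Consider the vectors $kx,ky\in L_k$. By Lemma~\ref{t.rounding},
$\delta_k(kx,ky)\ge\|x-y\|\ge D_n$.

Let $w:=R_1y-x\ge0$. Directly from the definitions,
$R_k(ky)=kR_1y-(k-1)$. Hence, for every $j\ge1$,
$$
R_k^j(ky)-kx\ge R_k(ky)-kx=kw-(k-1).
$$
The $i$-th term of the lower bound in Lemma~\ref{t.rounding} is thus at least
$w_i$, so that $\delta_k(kx,R_k^j(ky))\ge\|w\|\ge D_n$. Interchanging $x$ and
$y$ gives the same bound for $j\le-1$. By Proposition~\ref{t.cover},
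$\dist_{G_{n,k}}([kx],[ky])\ge D_n$.

This proves Theorem~\ref{t.uncolored-k}. \qed

\subsection{Antipodes}

Lemma~\ref{t.lower-k} exhibits one pair of antipodes in $\Gamma_{n,k}$. For
even $n$ every vertex has an antipode, obtained as in the case
$k=1$~\cite[\S5.2]{AFR}.

\begin{proposition}
If $n$ is even, then the distance in $\Gamma_{n,k}$ between any colored linear
dissection and its rotation by $N/2$ is equal to $\diam(\Gamma_{n,k})$.
\end{proposition}

\begin{proof}
Every lift of the rotation of $T(x)$ differs from $x$, in each coordinate, by
at least $N/2=k(n+2)/2+1$. By Lemma~\ref{t.rounding} the distance is at least
$(n+1)\lceil N/(2k)\rceil=M$. Now use Theorem~\ref{t.colored}.
\end{proof}

\section{Final Remarks}

Theorems~\ref{t.main} and~\ref{t.radius} give the following values for $G_n$.
$$
\begin{array}{c|cccccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
\text{radius}&2&4&7&10&13&17&22&27&32&38&45&52&59&67\\
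\text{diameter}&2&4&7&10&13&17&22&28&33&39&48&55&62&72
\end{array}
$$
For polygons with at most $11$ vertices, the uncolored diameter is half of the
colored one, rounded down. This pattern first fails for the $12$-gon, where the
triangulation $[(-1,0,1,2,3,4,5,6,6)]$ is at distance $28$ from the star $[0]$.
By Corollary~\ref{t.asymptotics}, the ratio of the two diameters tends to
$2-\sqrt2$.

An integer valued quasi-polynomial has rational coefficients. Since
$1-1/\sqrt2$ is irrational, the uncolored diameter, unlike the colored one, is
not given by a quasi-polynomial in $n$, even for large $n$.

For $k\ge2$, Theorem~\ref{t.uncolored-k} determines $\diam(G_{n,k})$ only up to
an additive error of $n+1$. Its exact value remains open.

\end{document}
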